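\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
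\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\codim}{codim}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\at}{\mathrm{at}}

\begin{document}

\begin{abstract}
Let $X$ be a projective K3 surface and $M$ any positive dimensional fine moduli space of torsion free sheaves on $X$ which are stable for a generic polarization. We prove that the universal family is also a flat family of stable sheaves on $M$, and that its classifying morphism maps $X$ isomorphically onto a connected component of their moduli space. This answers a question of Reede and Zhang for K3 surfaces in every positive rank. We show by an example that the genericity of the polarization cannot be dropped.
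\end{abstract}

\title{K3 surfaces as smooth components of moduli spaces of stable sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

\subsection*{Background}

A universal family $\cE$ on the product of a smooth projective variety $X$ and a projective fine moduli space $M$ of stable sheaves on $X$ can be restricted in two directions. We are concerned with the \emph{wrong-way fibers}
$$ \cE_x := \cE|_{\{x\}\times M}, \qquad x \in X. $$
For bundles with fixed determinant on a curve of genus at least $2$, these are stable and all their small deformations come from moving $x$; see \cite{NR75,BBN97}. Reede and Zhang asked how general this phenomenon is.

\begin{question}[{\cite[Question 0.1]{RZ21}}]
\label{ques}
Do the $\cE_x$ form a flat family of stable sheaves on $M$? If they do, is the classifying morphism an isomorphism from $X$ onto a connected component of a moduli space of stable sheaves on $M$?
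\end{question}

Their main theorem \cite[Theorem 0.2]{RZ21} gives a positive answer for Hilbert squares, for generalized Kummer varieties, and for two kinds of moduli spaces on a K3 surface: Hilbert schemes of points, and certain moduli spaces of torsion sheaves in Picard rank $1$. In each of these cases $\cE_x$ has rank $1$ on its support. They single out sheaves of higher rank on varieties with trivial canonical class as the case of greater interest, where the stability of $\cE_x$ becomes a real problem.

For K3 surfaces the following is known in higher rank. The case $\dim M=2$ goes back to Mukai \cite{Muk99}; see also \cite{Huy08}. Reede and Zhang \cite{RZ22a} settled two examples in which $M$ consists of vector bundles and is isomorphic to a Hilbert scheme. Wray \cite{Wra20} treated compact moduli spaces of (twisted) Hermitian--Einstein connections, where every sheaf is a $\mu$-stable vector bundle. Results on other surfaces can be found in \cite{RZ22b,Ree21}. A typical moduli space, however, contains sheaves which are not locally free or not $\mu$-stable, and some contain no $\mu$-stable sheaf at all.

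\subsection*{Main result}

Let $X$ be a projective K3 surface, $H$ an ample class and $v=(r,c,s)$ a primitive Mukai vector. We write $M_H(v)$ for the moduli space of Gieseker semistable sheaves; the word ``stable'' alone always refers to Gieseker stability. For $r>0$ we call $H$ \emph{$v$-generic} if $c_1(F)/\rk F=c/r$ whenever $F$ is a subsheaf of the same slope in a $\mu$-semistable sheaf with Mukai vector $v$. This is the usual condition \cite{Yos99}. It holds outside a locally finite set of walls, and always in Picard rank $1$.

\begin{theorem}[Theorems \ref{thm:main}, \ref{thm:torsion}, \ref{thm:counter}]
\label{thm:intro}
Assume that $M=M_H(v)$ has positive dimension and admits a universal family. Then Question \ref{ques} has a positive answer in the following cases:
\begin{itemize}
\item $r>0$ and $H$ is $v$-generic;
\item $r=0$, $c^2>0$, $H$ is general for $v$, and every point of $X$ lies on an integral curve in $|c|$.
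\end{itemize}
On the other hand, there is a projective fine moduli space of stable vector bundles on a K3 surface, for a non-generic $H$, such that no $\cE_x$ is semistable for any polarization.
\end{theorem}

In the first case there is no condition on the rank, the Picard number or the divisibility of $(r,c)$. If $\dim M\geq 4$, the $\cE_x$ are even $\mu$-stable, for a polarization close to the Donaldson class of $H$. Theorem \ref{thm:intro} contains both K3 cases of \cite[Theorem 0.2]{RZ21}. We do not treat abelian surfaces, or the remaining linear systems in rank $0$.

The reason for stability is differential geometric. Over the locus $M^\circ$ of $\mu$-stable bundles the universal connection is projectively hyperholomorphic \cite{BJ04}, so $\cE_x|_{M^\circ}$ is projectively Hermitian--Einstein. When $M^\circ=M$ this gives polystability at once. In general the metrics are singular along the boundary, and our main task is to show that the boundary does not contribute to the Chern--Weil formula. We do so by proving that the Hermitian--Einstein metrics degenerate at most polynomially, and that the $L^2$-metric has bounded potentials. Moduli spaces without $\mu$-stable bundles are then reached through their description by Yoshioka \cite{Yos99}.

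To see that $X$ fills a whole component, \cite{RZ21} uses the $\PP^n$-functors of \cite{Add16,ADM16}. We only need an upper bound for certain Ext groups, which we deduce from Markman's formula for the diagonal \cite{Mar02}.

This bound is proved in \S\ref{sec:def}. We study the boundary $M\setminus M^\circ$ in \S\ref{sec:boundary} and the metrics in \S\ref{sec:metric}. The last three sections prove the three assertions of Theorem \ref{thm:intro}. We work over $\CC$.

\section{Deformations of the wrong-way fibers}\label{sec:def}

In this section $M$ is a fine moduli space of stable sheaves of dimension $1$ or $2$ on the K3 surface $X$. We assume that $M$ is an irreducible holomorphic symplectic manifold of dimension $2n$, with symplectic form $\sigma$. Let $\pr\colon X\times M\to M$ be the projection and
$$ \Phi\colon D^b(X)\lra D^b(M), \quad a\longmapsto R\pr_*(a\otimes\cE). $$
For $x\in X$ let $\Sigma_x\subseteq M$ be the closed set of sheaves whose stalk at $x$ is not free.

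\begin{lemma}
\label{lem:flat}
If $\Sigma_x\neq M$ for all $x$, then $\cE$ is flat over $X$, and $\cE_x=\Phi(\cO_x)$ has homological dimension at most $1$. It is torsion free if $\codim\Sigma_x\geq2$, and reflexive if $\codim\Sigma_x\geq3$.
\end{lemma}

\begin{proof}
The sheaves in $M$ have homological dimension at most $1$, so there is a locally free resolution $0\to\cA\to\cB\to\cE\to0$. The map $\cA_x\to\cB_x$ drops rank exactly along $\Sigma_x$, hence is injective. Flatness follows from the local criterion, and the rest from the Auslander--Buchsbaum formula.
\end{proof}

Suppose that $n\geq2$. Using the projections from $M\times X\times M$, we define
$$ W:=R\pr_{13*}R\sHom(\pr_{12}^*\cE,\pr_{23}^*\cE)[1]\in D^b(M\times M). $$
Outside the diagonal $\Delta$ this is a vector bundle of rank $2n-2$. By \cite[Theorem 1]{Mar02} and its proof, the top cohomology sheaves of $W$ and $W^\vee$ are line bundles on $\Delta$, placed in degree $1$, and
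\begin{equation}
\label{eqn:markman}
c_{2n-1}(W)=0, \qquad c_{2n}(W)=[\Delta].
\end{equation}
Both line bundles are trivialized by the trace map.

\begin{lemma}
\label{lem:local}
For a vector bundle $V$ on $M\times M$, the classes in $\Ext^{2n-2}(W,W\otimes V)$ which vanish outside $\Delta$ form the image of a linear map from $H^0(\Delta,V|_\Delta)$. This map is natural in $V$.
\end{lemma}

\begin{proof}
The complex $P=W^\vee\otimes W$ is self-dual, with top cohomology sheaf $\cO_\Delta$ in degree $2$. The only local cohomology sheaf of $V$ along $\Delta$ is $\cH^{2n}_\Delta(V)$. So the local cohomology complex of $P\otimes V$ is $R\sHom(P,\cH^{2n}_\Delta(V))[-2n]$. Its lowest cohomology sheaf lies in degree $2n-2$ and equals
$$ \sHom(\cO_\Delta,\cH^{2n}_\Delta(V))=\sExt^{2n}(\cO_\Delta,V)\cong V|_\Delta. $$
Thus $H^{2n-2}_\Delta(M\times M,P\otimes V)\cong H^0(\Delta,V|_\Delta)$, and we conclude by the long exact sequence of local cohomology.
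\end{proof}

\begin{proposition}
\label{prop:ext}
For all $a,b\in D^b(X)$, the $H^*(M,\cO_M)$-module $\Ext^*_M(\Phi a,\Phi b)$ is generated by the image of $\Ext^*_X(a,b)$.
\end{proposition}

\begin{proof}
For $n=1$ the functor $\Phi$ is an equivalence \cite[Proposition 10.25]{Huy06}, so let $n\geq2$. Let $\Phi^R$ and $\Phi^L$ be the adjoints of $\Phi$; their kernels are shifts of $\cE^\vee$. Taking the first factor of $M\times M$ as the source, $\Phi\Phi^R$ and $\Phi\Phi^L$ have kernels $W[1]$ and $W[2n-1]$. The counit $\Phi\Phi^R\to\id$ and the unit $\id\to\Phi\Phi^L$ come from morphisms of kernels \cite{CW10}. Their composition
$$ \Psi\colon W[1]\lra\cO_\Delta\lra W[2n-1] $$
is a class in $\Ext^{2n-2}(W,W)$ which vanishes outside $\Delta$.

\textsc{Step 1.} We find another expression for $\Psi$. Let $\Omega^j$ be the pullback of $\Omega^j_M$ from the first factor, and $\at\in\Ext^1(W,W\otimes\Omega^1)$ the corresponding component of the Atiyah class. Define $c_i\in H^i(M\times M,\Omega^i)$ from the power sums $\tr(\at^j)$ by Newton's identities. With the usual normalization, their restrictions to a slice $M\times\{m\}$ are the Chern classes of $W$ on that slice. Put
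$$ \Gamma:=\sum_{i=0}^{2n-2}(-1)^i\,c_i\cdot\at^{2n-2-i}\in\Ext^{2n-2}(W,W\otimes\Omega^{2n-2}). $$
The polarized Cayley--Hamilton identity for a bundle of rank $2n-2$ shows that $\Gamma$ vanishes outside $\Delta$. By Newton's identity,
$$ \tr(\Gamma\cdot\at^2)=c_{2n-1}c_1-2n\,c_{2n}, $$
which is non-zero by \eqref{eqn:markman}. By Lemma \ref{lem:local}, $\Gamma$ therefore comes from a non-zero element of $H^0(M,\Omega_M^{2n-2})=\CC\sigma^{n-1}$. Let $\Gamma'\in\Ext^{2n-2}(W,W)$ be the contraction of $\Gamma$ with the $(n-1)$-st power of the Poisson bivector $\sigma^{-1}$. By naturality, $\Gamma'$ comes from a generator of $H^0(\Delta,\cO_\Delta)$. Hence $\Psi$ is a scalar multiple of $\Gamma'$.

The class $\at$ is induced by the Atiyah class of $\cE^\vee$ in the direction of $M$. Decomposing the $c_i$ by the K\"unneth formula, we obtain
\begin{equation}
\label{eqn:Psi}
\Psi=\sum_j\alpha_j\cdot\nu_j,
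\end{equation}
where $\alpha_j\in H^*(M,\cO_M)$ is pulled back from the second factor and $\nu_j$ is induced by a class in $\Ext^*_{M\times X}(\cE^\vee,\cE^\vee)$. As a natural transformation, $\nu_j$ is thus obtained by applying $\Phi$ to a transformation from $\Phi^R$ to a shift of $\Phi^L$.

\textsc{Step 2.} Let $\varphi\colon\Phi a\to\Phi b$ be a morphism, $\varphi'\colon a\to\Phi^R\Phi b$ its adjoint, and $\epsilon\colon\Phi^L\Phi b\to b$ the counit. By the triangle identities, $\varphi$ is the composition
$$ \Phi a\xrightarrow{\ \Phi(\varphi')\ }\Phi\Phi^R\Phi b\xrightarrow{\ \Psi\ }\Phi\Phi^L\Phi b\xrightarrow{\ \Phi(\epsilon)\ }\Phi b. $$
Inserting \eqref{eqn:Psi} gives $\varphi=\sum_j\alpha_j\cdot\Phi(f_j)$ with $f_j\in\Ext^*_X(a,b)$. The same applies to every shift of $b$.
\end{proof}

This reduces Question \ref{ques} to its first half.

\begin{corollary}
\label{cor:comp}
Assume that $\cE$ is flat over $X$ and that all $\cE_x$ are stable for one polarization. Then the classifying morphism is an isomorphism from $X$ onto a connected component of the moduli space $\cM$ of stable sheaves on $M$.
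\end{corollary}

\begin{proof}
Since $H^1(M,\cO_M)=0$, Proposition \ref{prop:ext} gives $\Hom(\cE_x,\cE_y)=0$ for $x\neq y$, and $\dim\Ext^1(\cE_x,\cE_x)\leq2$. We now argue as in \cite[Lemma 1.6]{RZ21}. The morphism $X\to\cM$ is injective, so its image is a closed surface, along which the tangent spaces of $\cM$ have dimension at most $2$. The image is therefore a smooth connected component, and Zariski's Main Theorem applies.
\end{proof}

\section{The boundary of the locus of slope stable bundles}\label{sec:boundary}

In \S\S\ref{sec:boundary}--\ref{sec:main} the vector $v=(r,c,s)$ is primitive with $r>0$ and $v^2=2n-2\geq0$, the class $H$ is $v$-generic, and $M=M_H(v)$ has a universal family $\cE$. By \cite{Muk87,OG97,Yos99,Yos01}, $M$ is an irreducible holomorphic symplectic manifold of dimension $2n$. For $u\in H^*(X)$ let $\theta(u)$ be the component in $H^2(M)$ of $\pr_*(\ch(\cE)\sqrt{\td_X}\,u^\vee)$, so that $\theta(v(a))=c_1(\Phi(a^\vee))$. By the same references, $\theta|_{v^\perp}$ respects Hodge structures and carries the Mukai pairing to the Beauville--Bogomolov form $q$. With $\disc=2rc_2-(r-1)c_1^2$ and $\alpha\in H^2(X)$, we have in particular
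\begin{equation}
\label{eqn:donaldson}
\lambda(\alpha):=\theta\Big(0,\alpha,\frac{\alpha\cdot c}{r}\Big)=\frac1{2r}\pr_*(\disc(\cE)\,\alpha),\qquad q(\lambda(\alpha))=\alpha^2.
\end{equation}
The \emph{Donaldson class} is $\lambda:=\lambda(H)$.

Let $\cP\subset D^b(X)$ be the extension closure of the $\mu$-stable vector bundles of slope $c\cdot H/r$ and the objects $\cO_y[-1]$ for $y\in X$. It is an abelian category of finite length, and these are its simple objects \cite{Huy08}. It contains all $\mu$-semistable sheaves of this slope. By \emph{factors} we mean Jordan--H\"older factors in $\cP$. An object of $\cP$ has a $\mu$-semistable sheaf as $\cH^0$ and a sheaf of finite length as $\cH^1$. Hence a $\mu$-semistable sheaf $E$ of class $v$ is stable if and only if
\begin{equation}
\label{eqn:gieseker}
\vartheta(a):=r\chi(a)-\rk(a)\chi(E)<0\quad\text{for all } 0\neq a\subsetneq E \text{ in }\cP.
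\end{equation}

The class $\lambda$ is semiample, and big by \eqref{eqn:donaldson}. So it is the pullback of an ample class under a birational morphism $\pi\colon M\to U$ onto a normal projective variety. We use two properties of $\pi$:
\begin{itemize}
\item its fibers are the connected components of the sets of sheaves with given factors; see \cite{Li93} and \cite[Theorems 8.2.8 and 8.2.11]{HL10};
\item it is semismall, that is, $\codim\pi(Y)\leq2\codim Y$ for every subvariety $Y\subseteq M$; see \cite[Lemma 2.11]{Kal06}.
\end{itemize}

Write $(r,c)=l(r_0,c_0)$ with $(r_0,c_0)$ primitive, and let $p=(0,0,-1)$ be the class of $\cO_y[-1]$. Since $H$ is generic, the factors of any $E\in M$ have their classes in
$$ \Lambda:=\ZZ(r_0,c_0,0)\oplus\ZZ p, $$
an even lattice of signature $(1,1)$ and determinant $-r_0^2$. It has at most one class $v_0$ of positive rank with $v_0^2=-2$, and this class has rank $r_0$. So there is at most one $\mu$-stable bundle with such a class \cite{Muk87}. If it exists, we call it $G$. It exists when $r_0=1$, and is then the only line bundle with class in $\Lambda$. All other simple objects with class in $\Lambda$ have classes $u$ with $u^2\geq0$ and $\pair{u}{v(G)}\geq0$. These classes lie in the closure $\overline{\Lambda}{}^+$ of one component of the positive cone.

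When $G$ exists we have
\begin{equation}
\label{eqn:lb}
v=lv_0+bp,\qquad v^2=2l(br_0-l),\qquad \pair{v}{v_0}=br_0-2l,
\end{equation}
with $b>0$. In particular $\vartheta(G)>0$, so $\Hom(G,E)=0$ for all $E\in M$. The primitive isotropic classes in $\overline{\Lambda}{}^+$ are then $p$ and $r_0v_0+p$. The second pairs negatively with $v_0$, so $p$ is the only isotropic class of a simple object. We put
$$ t:=\max\{0,-\pair{v}{v_0}\},\qquad v':=v-tv_0,\qquad r':=\rk v', $$
with $t=0$ and $v'=v$ if $G$ does not exist. For $t>0$ the vector $v'$ is the reflection of $v$ in $v_0$, so that $\pair{v'}{v_0}=t$ and $r'=r_0(br_0-l)$. If $r'>0$, then $H$ is also $v'$-generic, as one sees by adding $G^{\oplus t}$.

\begin{lemma}
\label{lem:count}
Assume that $n\geq2$, $t=0$ and $r\geq2$. Consider a non-simple object of $\cP$ of class $v$, whose factors are $m\geq0$ copies of $G$ and $k$ other objects with classes $u_1,\dots,u_k\in\Lambda$. Put $d=\sum_i(u_i^2+2)$.
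\begin{enumerate}
\item We have $d\leq2n-2$. In case of equality there are exactly two factors, and their classes have pairing $2$.
\item If $m\geq1$ and $\pair{v}{v_0}\geq1$, then $d\leq2n-4$.
\item If $m\geq1$ and $\pair{v}{v_0}\geq2$, then $d\leq2n-6$, unless $r_0=2$ and $v=v_0+2p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e_i=\pair{u_i}{v-u_i}$. Expanding $v^2$ gives
\begin{equation}
\label{eqn:count}
2n-d=2+m\pair{v}{v_0}+\sum_i(e_i-2).
\end{equation}

\textsc{Step 1.} We claim that $e_i\geq2$. First, $\pair{w}{v}\geq2$ for every non-zero isotropic $w\in\Lambda\cap\overline{\Lambda}{}^+$. Indeed, if $\pair{w}{v}=1$, then $\Lambda$ is unimodular, so $r_0=1$ and $w\in\{p,v_0+p\}$. But both classes have pairing at least $r$ with $v$.

Now suppose that $e_i\leq1$ and let $u'=v-u_i\neq0$. We have $\pair{u'}{v}\geq0$ and $u'^2=\pair{u'}{v}-e_i\geq-1$. As $\Lambda$ is even, $u'\in\overline{\Lambda}{}^+$. If $u_i$ and $u'$ both have positive square, then $e_i^2\geq u_i^2u'^2\geq4$. Otherwise one of them is an isotropic class $w$, and $e_i=\pair{w}{v}\geq2$. Both are contradictions.

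\textsc{Step 2.} We claim that if all $e_i$ equal $2$, then one of the following holds:
\begin{itemize}
\item[(a)] there are exactly two factors, their pairing is $2$, and $m\pair{v}{v_0}=0$;
\item[(b)] $v=mv_0+kp$ with $mr_0=2$ and $k\geq2$.
\end{itemize}
If $k=1$, then $m\pair{u_1}{v_0}=2$ and $\pair{u_1}{v_0}\geq2m$, which gives (a). Let $k\geq2$. No pairing $\pair{u_i}{u_j}$ equals $1$. For otherwise one of the two classes is isotropic and $\Lambda$ is unimodular; then $G$ is a line bundle, the isotropic class is $p$, and the other factor has rank $1$ and so equals $G$.

If $\pair{u_1}{u_2}=2$, say, then $u_1$ and $u_2$ are orthogonal to $mv_0$ and to the other $u_j$. Since $(u_1+u_2)^2>0$, we get $k=2$. Then $0\leq\pair{v}{mv_0}=-2m^2$, and we are in case (a). If the $u_i$ are pairwise orthogonal, then they are isotropic and $m>0$. So they all equal $p$, and we are in case (b).

\textsc{Step 3.} In case (b), either $r_0=2$ and $\pair{v}{v_0}=2k-2$, or $r_0=1$ and $\pair{v}{v_0}=k-4$ with $k$ odd. In particular $\pair{v}{v_0}\neq0$. All three statements now follow from \eqref{eqn:count}, because $d$ is even.
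\end{proof}

Let $M^\circ\subseteq M$ be the set of sheaves whose factors are $t$ copies of $G$ and one further $\mu$-stable bundle. For $t=0$ this is the locus of $\mu$-stable bundles. For $t>0$, its description by universal extensions below is due to Nakashima and Yoshioka; see \cite[Introduction]{Yos99}.

We will also need a second sheaf in the situation
\begin{equation}
\label{eqn:star}
t=0,\quad r\geq2,\quad G\text{ exists},\quad \pair{v}{v_0}>0. \tag{$*$}
\end{equation}
There we put $N:=\sExt^1_{\pr}(G,\cE)$. It is locally free of rank $\pair{v}{v_0}$ at all $E$ with $\Hom(E,G)=0$, in particular on $M^\circ$.

\begin{lemma}
\label{lem:boundary}
Assume that $r'\geq2$.
\begin{enumerate}
\item The set $M^\circ$ is open, non-empty and isomorphic to the moduli space of $\mu$-stable bundles of class $v'$. It is a union of fibers of $\pi$, and maps isomorphically onto an open subset of $U$ whose complement has codimension at least $2$.
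\item We have $\codim\Sigma_x\geq3$ for all $x\in X$.
\item Let $V=\cE_x$, or $V=N$ in the situation \eqref{eqn:star}. Then every endomorphism of $V|_{M^\circ}$ extends to an endomorphism of $V^{\vee\vee}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $n=1$, then $G$ does not exist, since otherwise $r'=0$. The primitive isotropic class $v$ is not a sum of several non-zero classes in $\Lambda\cap\overline{\Lambda}{}^+$. So $M^\circ=M$, and there is nothing more to prove. Let $n\geq2$.

\textsc{Step 1.} For $t>0$ and $a\in\cP$ without the factor $G$, let $\tilde a$ be the universal extension
$$ 0\lra a\lra\tilde a\lra G\otimes\Ext^1(G,a)\lra0. $$
For $t=0$ put $\tilde a=a$ for all $a$. If $t>0$, every $E\in M$ has $\chi(G,E)=t$ and $\Hom(G,E)=0$, hence $\dim\Hom(E,G)\geq t$. So in all cases $E$ has a subobject $E'$ of class $v'$ with $E/E'\cong G^{\oplus t}$. If $t=0$, or if $G$ is not a factor of $E'$, then $E=\tilde E'$.

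For a subvariety $Y\subseteq M$, let $d(Y)$ be the number $\sum_i(u_i^2+2)$ formed from the factors of $E'$, for $E$ general in $Y$. After a generically finite base change, these factors form families over an open subset of $Y$. Simple objects of class $u$ depend on $u^2+2$ parameters. Therefore
\begin{equation}
\label{eqn:dim}
\dim\pi(Y)\leq d(Y),\quad\text{and}\quad\dim\pi(Y)\leq d(Y)-2\ \text{ if $\cO_x[-1]$ is a factor.}
\end{equation}

By Lemma \ref{lem:count}(1) for $v'$ and \eqref{eqn:dim} for $Y=M$, the set $M^\circ$ is non-empty. Conversely, let $E'$ be any $\mu$-stable bundle of class $v'$. The non-zero proper subobjects of $\tilde E'$ have classes $v'+jv_0$ with $j<t$, so $\tilde E'$ is stable by \eqref{eqn:gieseker}. Thus $E'\mapsto\tilde E'$ is an injective morphism of smooth varieties of the same dimension, hence an open embedding with image $M^\circ$. The sheaves in $M^\circ$ are determined by their factors. Applying \eqref{eqn:dim} to the components of $M\setminus M^\circ$ completes the proof of (1).

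\textsc{Step 2.} We describe the fiber of $\pi$ through a sheaf $E$ with $d=2n-2$. By Lemma \ref{lem:count}, $E'$ has two factors $a_1,a_2$, and neither is $G$ if $\pair{v'}{v_0}>0$. They are not isomorphic, as $v'$ is primitive, so $\dim\Ext^1(a_2,a_1)=2$. We have $\vartheta(\tilde a_1)+\vartheta(\tilde a_2)=0$, and we choose the numbering so that $\vartheta(\tilde a_2)\geq0$. By \eqref{eqn:gieseker}, $a_2$ is not a subobject of $E'$. Hence $E'$ is a member of the family of non-split extensions
\begin{equation}
\label{eqn:line}
a_1\boxtimes\cO(1)\lra\cE'\lra a_2\boxtimes\cO\qquad\text{on }X\times\PP^1.
\end{equation}
So the fiber is the image of an injective morphism from an open subset of $\PP^1$.

Let $Y$ be a component of $\Sigma_x$. Its members have $\cO_x[-1]$ as a subobject. If $d(Y)\leq2n-4$, then $\codim Y\geq3$ by \eqref{eqn:dim} and semismallness. If $d(Y)=2n-2$, then $\dim Y\leq(2n-4)+1$. This proves (2).

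\textsc{Step 3.} Let $D\subseteq M\setminus M^\circ$ be a prime divisor. By semismallness, $\dim\pi(D)=d(D)=2n-2$. So the fiber $C$ of $\pi$ over a general point of $\pi(D)$ is an irreducible curve as in Step 2. It meets no other divisor in $M\setminus M^\circ$, and $a_1,a_2\neq\cO_x[-1]$ by \eqref{eqn:dim}.

We may assume that $C$ lies on a smooth surface $S$ cut out by $2n-2$ general divisors in a large multiple of $\lambda$. Then $K_S\cdot C=0$, and $C$ is contracted by the birational morphism $\pi|_S$. Thus $C$ is a smooth rational $(-2)$-curve on $S$. As $D|_S$ is reduced by Bertini's theorem, $D\cdot C=-2$. Moreover, the open subset in Step 2 must be all of $\PP^1$.

The sheaf $V$ is locally free near $C$. By \eqref{eqn:line}, $V|_C$ is, up to a twist, an iterated extension of copies of $\cO$ and $\cO(1)$. It follows that
$$ H^0\big(C,(V^\vee\otimes V)(jD)|_C\big)=0\quad\text{for all }j\geq1. $$
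So an endomorphism of $V|_{M^\circ}$ has no pole along $D$, which proves (3).
\end{proof}

\begin{proposition}
\label{prop:simple}
If $r'\geq2$, then $\cE$ is flat over $X$, every $\cE_x$ is reflexive, and $\cE_x|_{M^\circ}$ is indecomposable. In the situation \eqref{eqn:star}, $N|_{M^\circ}$ is indecomposable as well.
\end{proposition}

\begin{proof}
The statements about $\cE_x$ follow from Lemmas \ref{lem:flat} and \ref{lem:boundary}, since $\cE_x$ is simple by Proposition \ref{prop:ext}.

For $N$ we may assume $\pair{v}{v_0}\geq2$. Since $\Ext^2(E,G)=0$ for all $E\in M$, the complex $R\pr_*R\sHom(\cE,G)[1]$ is the cokernel of an injective map of vector bundles. This map drops rank along $B=\{E\mid\Hom(E,G)\neq0\}$. The cokernel is dual to a shift of $\Phi(G^\vee)$, hence simple by Proposition \ref{prop:ext}. Outside the exception in Lemma \ref{lem:count}(3), semismallness gives $\codim B\geq3$. The cokernel is then reflexive, so it equals $N^\vee$, and Lemma \ref{lem:boundary}(3) applies.

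It remains to treat $r_0=2$ and $v=v_0+2p$. The proof of Lemma \ref{lem:boundary}(1) does not need a universal family, and provides a $\mu$-stable bundle $G_1$ of class $v_0+p$. We have $\Ext^*(G,G_1)=0$. The kernels of the surjections $G_1\to\cO_y$ define a morphism $\PP(G_1)\to M\setminus B$. The pullback of $N$ is a line bundle twist of the pullback of $G^\vee$, hence simple. A non-trivial idempotent of $N|_{M^\circ}$ would extend over $M\setminus B$ by Lemma \ref{lem:boundary}(3), and would pull back to a non-trivial idempotent. This is impossible.
\end{proof}

\section{Hermitian--Einstein metrics near the boundary}\label{sec:metric}

In this section $t=0$ and $r\geq2$, so $M^\circ$ is the locus of $\mu$-stable bundles. The letter $V$ stands for $\cE_x$, or for $N$ in the situation \eqref{eqn:star}.

Give $X$ the Ricci-flat metric in the class $H$, with K\"ahler forms $\omega_{X,1},\omega_{X,2},\omega_{X,3}$, where $[\omega_{X,1}]=H$. Write $\det\cE=L_X\boxtimes L_M$. Fix a metric with harmonic curvature on $L_X$ and a smooth metric on $L_M$ over all of $M$. Let $r\gamma$ be the first Chern form of the latter. On $X\times M^\circ$ the bundle $\cE$ has a unique smooth metric $h$ with this determinant which is Hermitian--Einstein on each $X\times\{m\}$. We give $\cE_x$ the restriction of $h$. We give $G$ a Hermitian--Einstein metric, and $N$ the $L^2$-metric on harmonic forms.

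We recall the following facts from gauge theory.
\begin{itemize}
\item[(i)] The $L^2$-metric on $M^\circ$ is hyperk\"ahler. After rescaling, its K\"ahler forms are the fiber integrals
$$ \omega_j=\frac1{2r}\pr_*\big(\disc(\cE,h)\wedge\omega_{X,j}\big),\qquad j=1,2,3, $$
and $\omega_2+i\omega_3$ is the restriction of Mukai's symplectic form $\sigma$ on $M$. See \cite{Ito88}, \cite[\S5.2]{DK90} and \cite{ST92}.
\item[(ii)] The projective connection induced by $h$ is the universal connection \cite{ST92}. Its curvature has type $(1,1)$ for all complex structures of the hyperk\"ahler manifold $X\times M^\circ$ \cite[Theorem 4]{BJ04}.
\item[(iii)] The property in (ii) passes to Nahm transforms \cite[Theorem 2]{BJ04}. This statement is local on $M^\circ$, and applies to $N$ after twisting $\cE$ by a local $r$-th root of $L_M^{-1}$.
\end{itemize}
Put $\omega=\omega_1$. A $2$-form of type $(1,1)$ for all complex structures is orthogonal to $\omega$. So the curvature $\Theta_V$ of $V$ satisfies
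\begin{equation}
\label{eqn:HE}
\frac{i}{2\pi}\Theta_V\wedge\omega^{2n-1}=\gamma\wedge\omega^{2n-1}\cdot\id_V\qquad\text{on }M^\circ.
\end{equation}

To make use of \eqref{eqn:HE} we must control both metrics near $M\setminus M^\circ$. We call a function on a quasi-projective variety $Y$ \emph{moderate} if it is bounded by a locally bounded semialgebraic function. A metric $h$ on an algebraic vector bundle over $Y$ is \emph{moderate} if $g^{-1}h_0\leq h\leq gh_0$ for a moderate function $g$ and a continuous semialgebraic metric $h_0$. The choice of $h_0$ does not matter. If $Y$ is the complement of a divisor $\{f=0\}$ in a projective variety, then a moderate function is $O(|f|^{-C})$ for some $C$. This is because a semialgebraic function of one variable has polynomial growth \cite[\S2.6]{BCR98}.

\begin{lemma}
\label{lem:moderate}
The metric on $V|_{M^\circ}$ is moderate.
\end{lemma}

\begin{proof}
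The $\mu$-semistable sheaves $F$ of class $v-jp$ with $j\geq0$ form a bounded family, with $j\leq j_0$ by Bogomolov's inequality. Choose $k$ so large that each $F(kH)$ is globally generated, has no higher cohomology, and its sections surject onto every quotient of length at most $j_0+1$. Let $\cV=\pr_*\cE(kH)$, a vector bundle of some rank $P$ on $M$. Fix a continuous semialgebraic Hermitian norm $\|\cdot\|_0$ on it.

Let $Q$ be the Quot scheme of quotients $\cO(-kH)^{\oplus P}\to F$ of class $v$. Let $Q^{ss}$ be the open subset where $F$ is $\mu$-semistable and $\CC^P\to H^0(F(kH))$ is bijective. Its open subset $Q^\circ$ given by $F\in M^\circ$ is the bundle of projective frames of $\cV|_{M^\circ}$. The Hermitian--Einstein constant is the same for all $E\in M^\circ$. So the Bochner formula and the mean value inequality give a uniform estimate
\begin{equation}
\label{eqn:sup}
\sup_X|e|_h\leq C\|e\|_{L^2}\qquad\text{for all }E\in M^\circ,\ e\in H^0(E(kH)).
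\end{equation}

\textsc{Step 1.} We claim that the $L^2$-orthonormal frames form a relatively compact subset of $Q^{ss}$. This comparison of Uhlenbeck limits with limits in $Q$ follows \cite{Li93,GSTW21}.

Take bundles $E_i$ with orthonormal frames, converging in $Q$ to a quotient $F$. We apply Uhlenbeck's compactness and removable singularity theorems \cite[\S4.4]{DK90}. After passing to a subsequence, the $E_i$ converge smoothly outside a finite set to a Hermitian--Einstein bundle $E_\infty$ of class $v-jp$ with $j\geq0$. By \eqref{eqn:sup} and dominated convergence, we may assume that the frames converge to $P$ orthonormal holomorphic sections of $E_\infty(kH)$. Let $F'(kH)$ be the subsheaf they generate.

Since $h^0(E_\infty(kH))=P+j$, the sheaf $E_\infty/F'$ has no quotient of length $j+1$. So it has finite length at most $j$. In high degree, every relation defining $F$ is a limit of relations defining the $E_i$. Hence $F$ surjects onto $F'$. Comparing Hilbert polynomials gives $F\cong F'$, which proves the claim.

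The limit sections generate $E_\infty(kH)$ generically. So the argument also shows that every orthonormal frame contains $r$ sections whose wedge product has supremum norm at least a fixed positive constant. This norm only involves $\det h$, which extends to the compact space $X\times M$. Consequently, the largest singular value of an orthonormal frame $\CC^P\to(\cV_m,\|\cdot\|_0)$ is bounded below by a positive constant.

\textsc{Step 2.} We claim that $h$ is moderate on $X\times M^\circ$. Choose a compact semialgebraic set $K\subseteq Q^{ss}$ containing all orthonormal frames. The map $K\cap Q^\circ\to M^\circ$ is proper. Indeed, suppose that points of $Q^\circ$ converge to a quotient $F$ in $K$, while their images converge to $E\in M^\circ$. By semicontinuity there is a non-zero map $F\to E$. As $F$ is $\mu$-semistable and $E$ is $\mu$-stable of the same class, this map is an isomorphism.

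Let $\kappa(m)$ be the maximal ratio of two singular values of a frame in $K$ over $m\in M^\circ$. This function is semialgebraic, and locally bounded by properness. By \eqref{eqn:sup} and the end of Step 1,
$$ \sup_X|e|_h\leq C'\kappa(m)\,\|e\|_0\qquad\text{for all }e\in\cV_m. $$
Thus the metric on $\cE(kH)$ is at most a moderate multiple of the quotient metric induced by $\|\cdot\|_0$. The opposite bound follows because $\det h$ is moderate. This proves the claim, and the lemma for $\cE_x$.

\textsc{Step 3.} Cover $M^\circ$ by finitely many affine open sets $B$ over which $N$ is trivial. A regular section of $N|_B$ is represented by a \v{C}ech cocycle of regular sections of $G^\vee\otimes\cE$, for a fixed affine cover of $X$. A partition of unity on $X$ turns it into a Dolbeault representative. By Step 2, the $L^2$-norm of this representative is a moderate function on $B$. It bounds the norm of the harmonic representative, so we obtain the upper bound for the metric on $N$. The same argument applies to the Serre dual bundle $\sExt^1_{\pr}(\cE,G)$, whose $L^2$-metric is the dual metric. This gives the lower bound.
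\end{proof}

\begin{lemma}
\label{lem:bounded}
The form $\omega$ is the restriction of a closed positive current $T$ on $M$, in the class $\lambda$, with bounded local potentials.
\end{lemma}

\begin{proof}
Let $L$ be the inverse of the determinant of cohomology of
$$ \big([R\sHom(\cE,\cE)]-r^2[\cO]\big)\cdot\big([\cO(H)]-[\cO(-H)]\big). $$
Then $c_1(L)=4r\lambda$. By \cite{BGS88} and (i), the Quillen metric on $L|_{M^\circ}$ has first Chern form $4r\omega$. A power of $L$ descends to $U$. The local weights of its metric are plurisubharmonic outside a set of codimension at least $2$ in the normal variety $U$, so they extend to $U$ \cite{GR56}. Pulling back, we obtain a closed positive current $T\in\lambda$ extending $\omega$.

By (i), the classes $[\sigma]$ and $\lambda([\omega_{X,2}+i\omega_{X,3}])$ agree on $M^\circ$. Their difference has type $(2,0)$ and is a combination of divisor classes, so it vanishes. By \eqref{eqn:donaldson} we get $q([\operatorname{Re}\sigma])=q(\lambda)$, and the Fujiki relation gives
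$$ \int_M(\operatorname{Re}\sigma)^{2n}=\lambda^{2n}. $$
On $M^\circ$ we have $\omega^{2n}=\omega_2^{2n}=(\operatorname{Re}\sigma)^{2n}$. So the non-pluripolar Monge--Amp\`ere measure of $T$ is a smooth volume form, whose total mass is the volume of the nef and big class $\lambda$. By \cite[Theorems A and B]{BEGZ10}, such a current has minimal singularities in its class. Since $\lambda$ contains a smooth semipositive form, the potentials of $T$ are bounded.
\end{proof}

For a torsion free sheaf $F$ on $M$ we write $\mu_\lambda(F)=c_1(F)\lambda^{2n-1}/\rk F$. All divisors in $M\setminus M^\circ$ are contracted by $\pi$, so $\mu_\lambda(F)$ depends only on $F|_{M^\circ}$.

\begin{proposition}
\label{prop:stable}
The bundle $V|_{M^\circ}$ is $\mu_\lambda$-stable of slope $[\gamma]\lambda^{2n-1}$.
\end{proposition}

\begin{proof}
Let $F\subseteq V|_{M^\circ}$ be a non-zero saturated subsheaf. It is a subbundle on an open set $Y\subseteq M^\circ$ with $\codim(M^\circ\setminus Y)\geq2$. Choose a smooth projective compactification $\widetilde M$ of $Y$, dominating $M$, such that $\widetilde M\setminus Y$ is a divisor $\widetilde D=\{f=0\}$ and $F\subseteq V$ extends to a subbundle $\widetilde F$ of a vector bundle $\widetilde V$.

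By Lemma \ref{lem:bounded} and \cite{BT82}, the $(2n-1)$-st power of the pullback of $T$ is a closed positive current of class $\lambda^{2n-1}$ with no mass on $\widetilde D$. Hence every smooth closed $(1,1)$-form $\alpha$ on $\widetilde M$ satisfies
\begin{equation}
\label{eqn:degree}
\int_Y\alpha\wedge\omega^{2n-1}=[\alpha]\lambda^{2n-1},
\end{equation}
and the integral converges absolutely.

\textsc{Step 1.} We construct cut-off functions. Let $\phi=-\log|f|^2$, for a smooth metric on $\cO(\widetilde D)$ such that $\phi\geq1$. This is an exhaustion of $Y$, and $\beta=dd^c\phi$ extends smoothly to $\widetilde M$. The image of $\widetilde D$ in $U$ has codimension at least $2$, so $\int_Y\beta\wedge\omega^{2n-1}=0$ by \eqref{eqn:degree}.

Take a smooth non-increasing function $g$ with $g=1$ on $[0,\frac12]$, $g'<0$ on $[1,2]$ and $g=0$ on $[3,\infty)$. By Stokes' theorem and dominated convergence,
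$$ -\frac1R\int_Yg'(\phi/R)\,d\phi\wedge d^c\phi\wedge\omega^{2n-1}=\int_Yg(\phi/R)\,\beta\wedge\omega^{2n-1}\lra0\qquad(R\to\infty). $$
Now put $\rho_R=\rho(\phi/R)$, where $\rho$ is smooth and non-increasing, with $\rho=1$ on $[0,1]$ and $\rho=0$ on $[2,\infty)$. We obtain
\begin{multline}
\label{eqn:cutoff}
\int_Y\phi\,\big|dd^c\rho_R\wedge\omega^{2n-1}\big| \\
\leq C\int_{\{R\leq\phi\leq2R\}}\Big(\big|\beta\wedge\omega^{2n-1}\big|+\frac1R\,d\phi\wedge d^c\phi\wedge\omega^{2n-1}\Big)\lra0.
\end{multline}

\textsc{Step 2.} Write $h$ for the metric on $V$, and let $h_0$ be a smooth metric on $\widetilde V$. By Lemma \ref{lem:moderate} we have $e^{-C\phi}h_0\leq h\leq e^{C\phi}h_0$. Therefore
$$ c_1(F,h)=c_1(\widetilde F,h_0)+dd^c\psi\qquad\text{with}\quad|\psi|\leq C'\phi. $$
Multiply by $\rho_R\,\omega^{2n-1}$ and integrate. After integration by parts, the term containing $\psi$ tends to $0$ by \eqref{eqn:cutoff}. So \eqref{eqn:degree}, \eqref{eqn:HE} and the Chern--Weil formula give
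\begin{align*}
\rk F\cdot\mu_\lambda(F)&=\lim_{R\to\infty}\int_Y\rho_R\,c_1(F,h)\wedge\omega^{2n-1}\\
&=\rk F\cdot[\gamma]\lambda^{2n-1}-C''\int_Y|A|^2\,\omega^{2n},
\end{align*}
where $A$ is the second fundamental form of $F$ and $C''>0$. Taking $F=V$ computes the slope of $V$. In general we get $\mu_\lambda(F)\leq\mu_\lambda(V)$.

In case of equality $A=0$, so the orthogonal projection onto $F$ is holomorphic on $Y$. Its $h_0$-norm is $O(|f|^{-C})$ for some $C$. It is therefore meromorphic on $\widetilde M$, hence algebraic, and it extends across $M^\circ\setminus Y$. Proposition \ref{prop:simple} now shows that $F=V|_{M^\circ}$.
\end{proof}

\section{Moduli spaces of torsion free sheaves}\label{sec:main}

We return to an arbitrary $v$ as in \S\ref{sec:boundary}. For a divisor class $\eta$ on $M$ put
$$ \nu_\eta(F):=q(c_1(F),\eta)/\rk F. $$
If $\eta$ is nef and big, the Fujiki relation shows that $\nu_\eta$ is a positive multiple of the slope $\mu_\eta$. As $\nu_\eta$ is linear in $\eta$, it is easy to move from $\lambda$ into the ample cone.

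\begin{lemma}
\label{lem:perturb}
Let $\ell$ be ample, and assume that the $\cE_x$ form a flat family of torsion free $\mu_\lambda$-semistable sheaves. Assume that $\nu_\ell(F)<\nu_\ell(\cE_x)$ for every saturated subsheaf $0\neq F\subsetneq\cE_x$ with $\mu_\lambda(F)=\mu_\lambda(\cE_x)$. Then all $\cE_x$ are $\mu$-stable for $\lambda+\varepsilon\ell$ when $\varepsilon>0$ is small.
\end{lemma}

\begin{proof}
The values $\nu_\lambda(F)$ of subsheaves lie in a discrete set. The values $\nu_\ell(F)$ are bounded above independently of $x$, since the $\cE_x$ form a bounded family. The claim follows from $\nu_{\lambda+\varepsilon\ell}=\nu_\lambda+\varepsilon\nu_\ell$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $v$ be a primitive Mukai vector of positive rank with $v^2\geq0$, let $H$ be $v$-generic, and let $\cE$ be a universal family on $X\times M_H(v)$. Then $\cE$ is flat over $X$, and there is a polarization on $M_H(v)$ for which all $\cE_x$ are stable, and even $\mu$-stable if $v^2>0$. The classifying morphism is an isomorphism from $X$ onto a connected component of the moduli space of stable sheaves on $M_H(v)$.
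\end{theorem}

\begin{proof}
By Corollary \ref{cor:comp} we only have to prove flatness and stability. The case $r=1$ is \cite[Theorem 2.4]{RZ21}, so let $r\geq2$. There are four cases. The moduli spaces in the last two appear in \cite[Proposition 0.5]{Yos99}.

\textsc{Case 1:} $t=0$. This follows from Propositions \ref{prop:simple} and \ref{prop:stable} and Lemma \ref{lem:perturb}, with any ample $\ell$.

\textsc{Case 2:} $t>0$ and $r'\geq2$. By Proposition \ref{prop:simple}, $\cE$ is flat over $X$ with reflexive fibers. By Lemma \ref{lem:boundary}, $M^\circ$ is also the locus of $\mu$-stable bundles in $M'=M_H(v')$. On $X\times M^\circ$ we have an exact sequence
\begin{equation}
\label{eqn:univ}
0\lra\cE'\lra\cE\lra G\boxtimes N\lra0,
\end{equation}
where $\cE'$ is a universal family for $v'$ and $N=\sExt^1_{\pr}(G,\cE')$. The Brauer group of $M'$ injects into that of $M^\circ$, so $\cE'$ extends to a universal family over $M'$. The vector $v'$ satisfies \eqref{eqn:star}.

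The birational manifolds $M$ and $M'$ are isomorphic in codimension $1$, which identifies their second cohomology groups isometrically. Their Donaldson classes $\lambda$ and $\lambda'$ agree on $M^\circ$ by \eqref{eqn:univ}, because $(0,H,H\cdot c/r)$ is orthogonal to $v_0$. So $\lambda-\lambda'$ is a combination of boundary divisors, and these are orthogonal to both $\lambda$ and $\lambda'$. The Hodge index theorem gives $\lambda=\lambda'$. By Proposition \ref{prop:stable} for $v'$, the bundles $\cE'_x$ and $N$ are $\mu_\lambda$-stable of the same slope. Thus $\cE_x$ is $\mu_\lambda$-semistable.

Let $0\neq F\subsetneq\cE_x$ be saturated of the same slope. On $M^\circ$, the intersection $F\cap\cE'_x$ is $0$ or $\cE'_x$. Outside codimension $2$, the image of $F$ in $G_x\otimes N$ equals $K\otimes N$ for a subspace $K\subseteq G_x$. If $F\cap\cE_x'=0$, then $K\otimes N$ splits off from $\cE_x|_{M^\circ}$, contrary to Proposition \ref{prop:simple}. So $F$ is the kernel of $\cE_x\to(G_x/K)\otimes N$ on $M^\circ$, and $K\neq G_x$.

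We extend this description over the boundary divisors. By Step 3 in the proof of Lemma \ref{lem:boundary}, for all $E$ outside a closed subset of $M$ of codimension at least $2$, neither $G$ nor $\cO_x[-1]$ is a factor of $E'$. There $N$ extends to the vector bundle $\sHom_{\pr}(\cE,G)^\vee\cong\Phi(G^\vee)[2]$. Moreover $\cE_x\to G_x\otimes N$ is surjective there, as the cokernel $\cH^1(E')$ of $E\to G^{\oplus t}$ vanishes at $x$. Hence
$$ \delta:=\frac{c_1(\cE_x/F)}{\rk(\cE_x/F)}-\frac{c_1(\cE_x)}{r}=\theta\Big(\frac{v_0}{t}+\frac{p}{r}\Big). $$
By \cite[Theorem 8.1.11 and Remark 8.1.12]{HL10}, the class
$$ \ell=\theta\big(-r\,v(\cO_X)-\chi(E)\,p\big)+k\lambda $$
is ample for $k\gg0$. We have $q(\delta,\lambda)=0$ and $\chi(E)=l\chi(G)-b$. With \eqref{eqn:lb} we find
$$ q(\delta,\ell)=\frac{r\chi(G)-r_0\chi(E)}{t}-1=\frac{br_0-t}{t}=\frac{v^2}{lt}>0. $$
So $\nu_\ell(F)<\nu_\ell(\cE_x)$, and Lemma \ref{lem:perturb} applies.

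\textsc{Case 3:} $t>0$ and $r'=1$. Now $G$ is a line bundle and $v=(n-1)v_0+np$. For $Z\in\Hilb^n(X)$ let $V_Z\subset H^0(\omega_Z)=H^0(\cO_Z)^\vee$ be the annihilator of the constants. A non-zero subspace $K\subseteq V_Z$ generates a submodule $\omega_{Z'}\subseteq\omega_Z$, where $Z'\subseteq Z$. Since $K\subseteq V_{Z'}$, the length of $Z'$ is at least $\dim K+1$. In particular $V_Z$ generates $\omega_Z$, and
$$ E_Z:=\ker(G\otimes V_Z\lra G\otimes\omega_Z) $$
has class $v$. Its saturated subsheaves of the same slope are the $E_Z\cap(G\otimes K)$, so the bound on the length shows that $E_Z$ is stable. The morphism $Z\mapsto E_Z$ is injective, hence an isomorphism $\Hilb^n(X)\cong M$. Under it, $\lambda$ is the pullback of the class induced by $H$ on $\Sym^n(X)$.

The set $\Sigma_x=\{Z\mid x\in Z\}$ has codimension $2$, so $\cE$ is flat over $X$ with torsion free fibers. Outside $\Sigma_x$, the sheaf $\cE_x$ is a twist of the bundle $V$ with fibers $V_Z$. We check that $V$ is $\mu_\lambda$-stable by the method of \cite{Sta16}. On the complement of the diagonals in $X^n$, it pulls back to the trivial bundle whose fiber is the standard representation of the symmetric group. A saturated subsheaf of non-negative degree pulls back to a constant invariant subbundle. This is zero or everything, as the representation is irreducible. So Lemma \ref{lem:perturb} applies again.

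\textsc{Case 4:} $r'=0$. Now $v=r_0v_0+p$ and $v^2=0$. Consider
$$ E_y:=\ker(G\otimes G_y^\vee\lra\cO_y),\qquad y\in X. $$
Each non-zero saturated subsheaf of the same slope has colength $1$ in some $G\otimes K$, so $E_y$ is stable. Hence $M\cong X$, and $\cE$ is a twist of $\ker(G\boxtimes G^\vee\to\cO_\Delta)$. This sheaf is flat over both factors. The same argument for $G^\vee$ shows that the $\cE_x$ are stable with respect to $H$.
\end{proof}

\section{Moduli spaces of torsion sheaves}

Let $v=(0,c,s)$ be primitive with $c^2=2n-2>0$, and assume that every point of $X$ lies on an integral curve in $|c|$. This holds if $c$ is very ample, or is the ample generator of $\Pic(X)$. It forces $c$ to be ample, and $|c|$ to be base point free \cite{SD74}. For $H$ general with respect to $v$, the moduli space $M=M_H(v)$ is an irreducible holomorphic symplectic manifold \cite{Yos01}.

\begin{theorem}
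\label{thm:torsion}
If $M$ has a universal family $\cE$, then $\cE$ is flat over $X$ and the $\cE_x$ are stable for every polarization. The classifying morphism is an isomorphism from $X$ onto a connected component of the moduli space of stable sheaves on $M$.
\end{theorem}

\begin{proof}
The Fitting support defines a Lagrangian fibration $M\to|c|$, which is flat by \cite{Mat00}. Its fiber over an integral curve is a compactified Jacobian, hence integral \cite{AIK77}. The curves through $x$ form a hyperplane in $|c|$ whose general member is integral. So the scheme theoretic preimage $T_x$ of this hyperplane is an integral divisor. In the notation of Lemma \ref{lem:flat}, $T_x$ is the zero scheme of $\det(\cA_x\to\cB_x)$. Thus $\cE$ is flat over $X$, and $\cE_x$ is pure with length $1$ at the generic point of its support $T_x$. Such a sheaf is stable for every polarization, and Corollary \ref{cor:comp} applies.
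\end{proof}

\begin{remark}
Some condition on $|c|$ is necessary. If $x$ is a base point of $|c|$, then $\det(\cA_x\to\cB_x)=0$, and $\cE$ is not flat over $X$.
\end{remark}

\section{A counterexample for a non-generic polarization}

\begin{theorem}
\label{thm:counter}
There is a K3 surface $X$ of Picard rank $2$ with a two-dimensional projective fine moduli space $M$ of stable vector bundles of rank $18$, such that no $\cE_x$ is $\mu$-semistable for any polarization on $M$.
\end{theorem}

\begin{proof}
By \cite{Mor84} there is a K3 surface with
$$ \Pic(X)=\ZZ A\oplus\ZZ\xi,\qquad A^2=0,\quad A\cdot\xi=3,\quad\xi^2=-8. $$
The class $H=8A+3\xi$ has $H^2=72$ and $H^\perp=\ZZ\xi$. As $H^\perp$ contains no $(-2)$-class, we may assume that $H$ is ample after applying an isometry. The line bundles of the same degree as $A$ are $L_j=\cO(A+j\xi)$, and $\chi(L_j)=2+3j-4j^2$. We use the category $\cP$ for this slope. The criterion \eqref{eqn:gieseker} does not require $H$ to be generic.

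\textsc{Step 1.} The vector $v'=v(L_{-1})+v(L_0)$ is isotropic, with rank $2$ and Euler characteristic $-3$. The non-split extensions
$$ 0\lra L_{-1}\boxtimes\cO(1)\lra\cE'\lra L_0\boxtimes\cO\lra0\qquad\text{on }X\times\PP^1 $$
are stable and pairwise non-isomorphic. They trace out a curve $C$ in $M'=M_H(v')$. Since $2$ and $3$ are coprime, $M'$ is a projective fine moduli space of stable sheaves. By \cite{Muk87} it is a K3 surface of Picard rank $2$, and $\theta$ identifies $H^2(M',\ZZ)$ with $v'^\perp/\ZZ v'$. We write $\cE'$ also for its universal family.

Every $E'\in M'\setminus C$ is a $\mu$-stable bundle. Indeed, $\chi(L_j)+\chi(L_{-1-j})=-3-8j(j+1)$ rules out any other factors of rank $1$. The equality $(v'-kp)^2=-4k$ rules out $\mu$-stable sheaves which are not locally free.

\textsc{Step 2.} Let $G=L_1$, so that $\chi(G)=1$. It is not a factor of any $E'\in M'$, and
$$ \dim\Ext^1(G,L_{-1})=14,\qquad\dim\Ext^1(G,L_0)=2. $$
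So $N=\sExt^1_{\pr}(G,\cE')$ is a vector bundle of rank $16$ on $M'$. Form the universal extension
$$ 0\lra\cE'\lra\cE\lra G\boxtimes N\lra0. $$
Its members $E$ have rank $18$ and $\chi(E)=13$, and satisfy $\Hom(G,E)=0$. A non-zero proper subobject of $E$ is therefore an extension of $G^{\oplus j}$ either by $E'$ with $j\leq15$, or by $L_{-1}$ with $j\leq14$. The corresponding ratios $\chi/\rk$ are
$$ \frac{j-3}{j+2}\leq\frac{12}{17}\qquad\text{and}\qquad\frac{j-5}{j+1}\leq\frac{9}{15}. $$
Both are less than $13/18$, so $E$ is stable.

The vector $v=v'+16\,v(G)$ is isotropic, and $18$ and $13$ are coprime. So $M=M_H(v)$ is again a fine moduli space and a K3 surface. The morphism $M'\to M$ is injective, hence an isomorphism, and $\cE$ is a universal family for $M$.

\textsc{Step 3.} Consider the subbundle $\cE'_x\subset\cE_x$ with quotient $N$, and the class
$$ \delta=\frac{c_1(\cE'_x)}{2}-\frac{c_1(N)}{16}=\theta\Big(\frac{v(G)}{16}-\frac p2\Big), $$
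where $\theta$ is formed with $\cE'$. Both $\delta$ and $[C]$ are orthogonal to the class $\theta(0,H,H\cdot A)$ of square $72$. So they are proportional, and $C^2=-2$. From Step 1 we get
$$ \delta\cdot C=\frac12-\frac{14}{16}=-\frac38. $$
Therefore $\delta=\frac3{16}[C]$. This class has positive degree for every polarization, so $\cE'_x$ always destabilizes $\cE_x$.
\end{proof}

\end{document}
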